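\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\def\e{\varepsilon}

\title{\bf Counting color critical graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a graph of chromatic number $r+1\ge 3$ that can be made $r$-colorable by deleting one edge. Mubayi proved that if $q<\delta_F n$, then an $n$ vertex graph with $q$ more edges than the Tur\'an graph $T_r(n)$ has at least $q\,c(n,F)$ copies of $F$, where $c(n,F)$ is the least number of copies created by adding one edge to $T_r(n)$.

We give a short, self-contained proof that uses neither the removal lemma nor the Erd\H os-Simonovits stability theorem. The same argument gives an explicit $\delta_F$, and also the stronger theorem of Pikhurko and Yilma that the graphs with the fewest copies all contain $T_r(n)$.
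\end{abstract}

\section{Introduction}

By Mantel's theorem \cite{Ma}, more than $\lfloor n^2/4\rfloor$ edges on $n$ vertices force a triangle. In fact $\lfloor n^2/4\rfloor+q$ edges force $q\lfloor n/2\rfloor$ triangles. This was shown by Rademacher for $q=1$, by Erd\H os \cite{E62} for $q$ up to a small multiple of $n$, and by Lov\'asz and Simonovits \cite{LS} for all $q<n/2$. Mubayi \cite{Mu} found the corresponding theorem for all color critical graphs, and Pikhurko and Yilma \cite{PY} strengthened it.

In this paper we give an elementary proof of these last two results. The earlier proofs known to us are those of \cite{Mu, PY} and that of a more general theorem of Ma and Yuan \cite{MY}. All of them begin with the graph removal lemma and the Erd\H os-Simonovits stability theorem. These tools determine the graph only up to $o(n^2)$ edges, so a further analysis is needed for the vertices that meet linearly many misplaced or missing edges.

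Our main tool is to delete the edges that lie in many copies of $F$. Fox and Wigderson \cite{FW} used this device for cliques, and Gishboliner, Jin and Sudakov \cite{GJS} for $3$-chromatic graphs, to obtain removal lemmas under minimum degree conditions. Here it shows at once that the number of misplaced edges is at most a small multiple of $n$. There are then no exceptional vertices, and one comparison with the Tur\'an graph finishes the proof. We also need no formula or asymptotic expansion for the number of copies of $F$.

We write $|H|$ for the number of edges of a graph $H$, and $\#F(H)$ for the number of its subgraphs isomorphic to $F$, which we call copies of $F$. The graph $F$ is $r$-critical if $\chi(F)=r+1$ and $\chi(F-uv)=r$ for some edge $uv$. The Tur\'an graph $T_r(n)$ is the complete $r$-partite graph on $n$ vertices whose part sizes differ by at most one. It has $t_r(n)$ edges, the most of any $r$-partite graph on $n$ vertices. Simonovits \cite{S} showed that for $r$-critical $F$ and large $n$, one more edge than this forces a copy of $F$.

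\begin{definition}
For an $r$-critical graph $F$, let $c(n,F)$ be the minimum of $\#F(T_r(n)+e)$ over all pairs $e$ that lie inside a part of $T_r(n)$.
\end{definition}

\begin{theorem} {\bf (Mubayi \cite{Mu})} \label{main}
For every $r\ge 2$ and every $r$-critical graph $F$ there is a $\delta>0$ with the following property. If $1\le q<\delta n$ and $H$ has $n$ vertices and $t_r(n)+q$ edges, then $\#F(H)\ge q\,c(n,F)$.
\end{theorem}

The usual assumption that $n$ is large is implicit, since $n>1/\delta$. It costs nothing extra to prove the following stronger statement.

\begin{theorem} {\bf (Pikhurko-Yilma \cite{PY})} \label{strong}
For every $r\ge 2$ and every $r$-critical graph $F$ there is a $\delta>0$ with the following property. If $1\le q<\delta n$ and $H$ minimizes $\#F(H)$ among graphs with $n$ vertices and $t_r(n)+q$ edges, then $H$ contains $T_r(n)$.
\end{theorem}

The bound in Theorem \ref{main} cannot be improved in general, as the following example shows (see \cite{Mu, PY}).

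{\bf Odd cycles.} Let $F$ be an odd cycle, and add a star with $q$ edges inside a part of $T_2(n)$ that attains $c(n,F)$. A copy of $F$ uses an odd number of edges of the star, and at most two of them. It therefore uses exactly one, and there are exactly $q\,c(n,F)$ copies.

\medskip

From now on, $r\ge 2$ and $F$ is an $r$-critical graph with $f$ vertices, so $f\ge r+1\ge 3$. Our constants, which we have not tried to optimize, are
$$\e=\frac{1}{2r^4},\qquad \eta=\frac{\e^{rf^r+f}}{f!},\qquad \delta=\frac{\eta^2}{f^7}.$$
Parts of a partition may be empty. In an $n$ vertex graph, for $j\le f$,
\begin{equation}\label{trivial}
\mbox{at most $f^jn^{f-j}$ copies of $F$ contain $j$ given vertices.}
\end{equation}
Indeed, an embedding of $F$ that covers these vertices is determined by their preimages and by the images of the other $f-j$ vertices of $F$.

\section{Three lemmas}

The first two lemmas are known, and we include their short proofs. The first is F\"uredi's sharpening of Tur\'an's theorem.

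\begin{lemma} {\bf (F\"uredi \cite{Fu})} \label{cut}
Every $K_{r+1}$-free graph $G$ on $n$ vertices has a partition into $r$ parts with at most $t_r(n)-|G|$ edges inside the parts. In particular, $|G|\le t_r(n)$.
\end{lemma}

\begin{proof}
Put $W_1=V(G)$. As long as $W_i$ is nonempty, take a vertex $x_i$ of maximum degree in $G[W_i]$, let $W_{i+1}$ be its neighborhood in $W_i$, and put $V_i=W_i\setminus W_{i+1}$. The $x_i$ form a clique, so this produces at most $r$ parts $V_i$. Let $b_i$ be the number of edges inside $V_i$, and $g_i$ the number between $V_i$ and $W_{i+1}$. Adding the degrees in $G[W_i]$ of the vertices of $V_i$ gives $2b_i+g_i\le |V_i||W_{i+1}|$. Summing over $i$, we get
$$|G|+\sum_i b_i\le \sum_{i<j}|V_i||V_j|\le t_r(n),$$
as required.
\end{proof}

The second is the standard convexity bound for complete $r$-partite hypergraphs, which goes back to Erd\H os \cite{E64}.

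\begin{lemma} \label{box}
Let $V$ be a nonempty finite set, and let $P\subseteq V^r$ have size $\rho|V|^r$. Form lists $Z_1,\ldots,Z_r$ of length $f$ by choosing all $rf$ entries from $V$ uniformly and independently. Then $Z_1\times\cdots\times Z_r\subseteq P$ with probability at least $\rho^{f^r}$.
\end{lemma}

\begin{proof}
Let $\rho_i$ be the probability of this event when the first $i$ lists have length $f$ and the others have length one, so that $\rho_0=\rho$. Once all lists other than $Z_i$ are chosen, the event says that each entry of $Z_i$ falls in a certain subset of $V$. If $X$ is the density of that subset, then $\rho_i=\mathbb{E}[X^f]\ge(\mathbb{E}X)^f=\rho_{i-1}^f$ by convexity. Hence $\rho_r\ge\rho^{f^r}$.
\end{proof}

Call an edge of an $n$ vertex graph \emph{heavy} if it lies in at least $\eta n^{f-2}$ copies of $F$. The third lemma says that near the Tur\'an number, a single $K_{r+1}$ forces a heavy edge. For $F=K_{r+1}$, results of this kind are due to Erd\H os \cite{E69} and to Bollob\'as and Nikiforov \cite{BN}.

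\begin{lemma} \label{heavy}
Let $G$ be a graph with $n\ge 1/\eta$ vertices and more than $t_r(n)-\eta n$ edges. If $G$ contains $K_{r+1}$, then $G$ has a heavy edge.
\end{lemma}

\begin{proof}
We first pass to a subgraph of large minimum degree. Note that $t_r(k)-t_r(k-1)=k-\lceil k/r\rceil$. Starting from $G$, repeatedly delete a vertex of degree less than $k-\lceil k/r\rceil-\e^2n$, where $k$ is the current number of vertices. Each deletion raises the excess of the number of edges over $t_r(k)$ by more than $\e^2n$. Since $\eta\le\e^2$, the final graph $J$, on $k$ vertices, satisfies
$$|J|>t_r(k)+(n-k-1)\e^2n.$$
It follows that $k\ge \e n$, as otherwise $n-k-1\ge n/2$ and $|J|>\e^2n^2/2>k^2/2$. In particular $\e k\ge\e^2/\eta\ge 2$. Also $J$ contains a copy $K$ of $K_{r+1}$, because either $J=G$, or $|J|>t_r(k)$ and Lemma \ref{cut} applies.

Next we choose the edge. Put $d=\lceil k/r\rceil+\lfloor\e^2n\rfloor$, so that
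$$k/r\le d\le k/r+\e k+1\le k.$$
Every vertex $w$ of $J$ has degree at least $k-d$, so we may fix a set $A_w\subseteq V(J)$ of size exactly $d$ that contains $w$ and all its non-neighbors in $J$. By inclusion-exclusion,
$$\sum_{xy\in E(K)}|A_x\cap A_y|\ge (r+1)d-k\ge k/r.$$
As $K$ has at most $r^2$ edges, one of them, say $xy$, has $|A_x\cap A_y|\ge k/r^3=2r\e k$. We will show that $xy$ is heavy in $G$.

Let $P$ be the set of ordered $r$-cliques $(z_1,\ldots,z_r)$ of $J$ in which $z_1,\ldots,z_{r-1}$ are adjacent to both $x$ and $y$. We build members of $P$ one vertex at a time. For $i<r$ choose $z_i$ outside $A_x\cup A_y\cup A_{z_1}\cup\cdots\cup A_{z_{i-1}}$, and then choose $z_r$ outside $A_{z_1}\cup\cdots\cup A_{z_{r-1}}$. Each step excludes at most $rd-|A_x\cap A_y|$ vertices (for the last step, use $|A_x\cap A_y|\le d$). So each step has at least
$$k-rd+2r\e k\ge r(\e k-1)\ge \e k$$
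choices, and $|P|\ge\e^rk^r$.

Finally we embed $F$. Take an edge $uv$ of $F$ and a proper $r$-coloring of $F-uv$. Since $\chi(F)>r$, the vertices $u$ and $v$ have the same color, say $r$. Choose lists $Z_1,\ldots,Z_r$ from $V(J)$ as in Lemma \ref{box}. Map $u$ to $x$, map $v$ to $y$, and map the $j$th vertex of color $i$ in $V(F)\setminus\{u,v\}$ to the $j$th entry of $Z_i$. This map is uniformly distributed over the $k^{f-2}$ maps $V(F)\to V(J)$ that send $u,v$ to $x,y$. It preserves edges whenever $Z_1\times\cdots\times Z_r\subseteq P$, which happens with probability at least $\e^{rf^r}$. Since $k\ge\e/\eta\ge f^2\e^{-rf^r}$, it fails to be injective with probability at most $\binom f2/k\le\e^{rf^r}/2$. Each copy of $F$ arises from at most $f!$ maps, so $xy$ lies in at least
$$\frac{\e^{rf^r}k^{f-2}}{2\cdot f!}\ge\frac{\e^{rf^r+f-2}}{2\cdot f!}\,n^{f-2}\ge\eta n^{f-2}$$
copies of $F$.
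\end{proof}

\section{Proof of Theorems \ref{main} and \ref{strong}}

\noindent{\bf Proof of Theorem \ref{strong}.}
Let $1\le q<\delta n$, so that $n>1/\delta>1/\eta$. Adding an edge to $T_r(n)$ creates a $K_{r+1}$, so Lemma \ref{heavy} gives
\begin{equation}\label{clower}
c(n,F)\ge\eta n^{f-2}.
\end{equation}
Let $H$ have the fewest copies of $F$ among graphs with $n$ vertices and $t_r(n)+q$ edges. If we add any $q$ edges to $T_r(n)$, then each copy of $F$ uses one of them. So by (\ref{trivial}) and the choice of $H$,
$$\#F(H)\le qf^2n^{f-2}<\delta f^2n^{f-1}.$$

\medskip

{\bf Claim 1.} There is a partition of $V(H)$ into $r$ parts such that the set $B$ of edges of $H$ inside the parts satisfies $|B|<\eta n/f^3$.

\begin{proof}[Proof of Claim]
Let $R$ be the set of heavy edges of $H$. Since $F$ has at most $f^2/2$ edges, we have $|R|\,\eta n^{f-2}\le (f^2/2)\,\#F(H)$, and therefore
$$2|R|<\delta f^4n/\eta=\eta n/f^3.$$
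The graph $H-R$ has more than $t_r(n)-\eta n$ edges and no heavy edge. By Lemma \ref{heavy} it is $K_{r+1}$-free. By Lemma \ref{cut} it has a partition into $r$ parts with at most $t_r(n)-|H-R|=|R|-q$ of its edges inside the parts. Restoring $R$, we get $|B|\le 2|R|$.
\end{proof}

Fix such a partition. Let $M$ be the set of non-edges of $H$ with ends in different parts, and put $s=|B|-q$. The number of pairs with ends in different parts is then
$$|H|-|B|+|M|=t_r(n)-s+|M|.$$

We now balance the partition, leaving the sets $B$ and $M$ as they are. As long as two parts differ in size by at least two, move a vertex that meets no edge of $B$ from a largest part to a smallest part. Such a vertex exists because $2|B|<n/r$. Each move raises the number of pairs with ends in different parts by at least one. So the process stops, after $m$ moves say, and these pairs then form a graph $T\cong T_r(n)$. As $|T|=t_r(n)$, we obtain
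\begin{equation}\label{budget}
m+|M|\le s.
\end{equation}
No end of an edge of $B$ has moved, so $B$ is disjoint from $T$.

Consider a copy of $F$ that lies in $T\cup B$ but not in $H$. It contains an edge $e\in B$, because $T$ is $r$-partite. It also contains an edge of $T$ that is not in $H$, and hence a moved vertex or a pair from $M$. Together with $e$, this vertex or pair covers at least three vertices. By (\ref{trivial}) and (\ref{budget}),
$$\#F(T\cup B)\le\#F(H)+s|B|f^3n^{f-3}.$$

Delete any $s$ edges of $B$ from $T\cup B$ to get a graph $H'$ with $t_r(n)+q$ edges. For each deleted edge $e$ we lose all copies of $F$ in $T+e$. There are at least $c(n,F)$ of these, and $e$ is their only edge from $B$, so different edges $e$ give different copies. By (\ref{clower}),
$$\#F(H')\le\#F(T\cup B)-s\,c(n,F)\le\#F(H)-s\left(\eta n-f^3|B|\right)n^{f-3}.$$
The expression in parentheses is positive by Claim 1, so the choice of $H$ forces $s=0$. Now (\ref{budget}) shows that no vertex was moved and that $M$ is empty. Thus $H=T\cup B$. \qed

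\bigskip

\noindent{\bf Proof of Theorem \ref{main}.}
We may assume that $H$ has the fewest copies of $F$ among graphs with $n$ vertices and $t_r(n)+q$ edges. By Theorem \ref{strong}, it consists of $T_r(n)$ and $q$ extra edges. Each extra edge lies in at least $c(n,F)$ copies of $F$ that use no other extra edge. Hence $\#F(H)\ge q\,c(n,F)$. \qed

\section{Acknowledgments}

Several ingredients come from earlier work. The proof of Lemma \ref{cut} is F\"uredi's \cite{Fu}, and rests on Erd\H os's degree majorization. In Lemma \ref{heavy}, the plan of passing to large minimum degree and then finding the desired edge from one $K_{r+1}$ follows Bollob\'as and Nikiforov \cite{BN}. Nikiforov \cite{N} used many cliques on one edge to find a large complete $r$-partite graph with an added edge. The deletion of heavy edges is taken from \cite{FW, GJS}. The bookkeeping with $B$, $M$ and $s$ is Mubayi's \cite{Mu}, and Pikhurko and Yilma \cite{PY} also argue by modifying a graph with the fewest copies. What is added here is the observation that Lemmas \ref{cut} and \ref{heavy} give the linear bound of Claim 1 directly, after which missing edges and unequal parts are handled together by a single count.

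\end{document}
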